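\documentclass[11pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\let\le\leqslant
\let\ge\geqslant

\title{A Short Proof that Arboricity Nearly Bounds Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $(d,h)$-decomposition of a multigraph splits its edges into a $d$-degenerate part and a part of maximum degree at most $h$.
Lasoń, Bosek, Gutowski, and Przybyło recently proved that all unions of $k$ forests have such a decomposition exactly when $d\ge k$ and $d+h\ge 2k-1$.
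We give a short, self-contained proof of their theorem.
The proof keeps their potential function, but finds the next step of the induction with one extremal choice and one degree count.
It treats all pairs $(d,h)$ at once.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite, have no loops, and may have parallel edges.
Degrees and numbers of edges are counted with multiplicity.
We call a graph \emph{$d$-degenerate} when each of its non-empty subgraphs has a vertex of degree at most $d$, and \emph{$k$-arboric} when it is a union of $k$ forests.
In a $k$-arboric graph, any $n\ge1$ vertices span at most $k(n-1)$ edges.
This is the only property of such graphs that our main argument uses.

The edge bound shows that $k$-arboric graphs are $(2k-1)$-degenerate, and $K_{2k}$ shows that nothing better holds in general.
To lower the degeneracy one has to delete edges, which raises the following question.
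\begin{center}
\textit{How many edges per vertex must be deleted to make a $k$-arboric graph $d$-degenerate?}
\end{center}
Lasoń, Bosek, Gutowski, and Przybyło~\cite{LBGP} answered it completely, by an intricate induction.
The purpose of this paper is to give a much simpler proof of their answer.

\subsection{Results}

A \emph{$(d,h)$-decomposition} of a graph $G=(V,E)$ is given by a set $R\subseteq E$ of \emph{red} edges such that $G-R$ is $d$-degenerate and every vertex is incident to at most $h$ red edges.

\begin{theorem}[Lasoń, Bosek, Gutowski, Przybyło~\cite{LBGP}]\label{thm:main}
Let $k\ge1$ and $d,h\ge0$ be integers.
Every $k$-arboric graph has a $(d,h)$-decomposition if and only if $d\ge k$ and $d+h\ge 2k-1$.
\end{theorem}

In particular, deleting a subgraph of maximum degree at most $k-1$ suffices to make a $k$-arboric graph $k$-degenerate.
We prove that the two inequalities are sufficient in Section~\ref{sec:main}, using no external results.
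In Section~\ref{sec:algorithm} we note that the new proof, like the original one, gives a polynomial time algorithm.
The inequalities are necessary because of complete bipartite graphs and complete graphs, as in~\cite{LBGP}.

\begin{example}\label{exm:d}
If $d<k$ and $n>k(k-1+h)$, then $K_{k,n}$ is $k$-arboric and has no $(d,h)$-decomposition.
\end{example}

This graph is a union of $k$ stars.
In a $(d,h)$-decomposition, at most $kh$ edges are red, and the $d$-degenerate part has at most $(k-1)(k+n)$ edges.
Hence $kn\le kh+(k-1)(k+n)$, that is, $n\le k(k-1+h)$.

\begin{example}\label{exm:dh}
If $d+h<2k-1$, then $K_{2k}$ is $k$-arboric and has no $(d,h)$-decomposition.
\end{example}

Name the vertices $x_1,y_1,\dots,x_k,y_k$.
For each $i$, the edge $x_iy_i$, the edges $x_ix_j,y_iy_j$ with $j>i$, and the edges $x_iy_j,y_ix_j$ with $j<i$ form a tree.
These $k$ trees cover all edges.
After deleting at most $h$ edges at each vertex, every degree is still at least $2k-1-h>d$.

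\subsection{Related Work}

According to~\cite{LBGP}, the case $k=2$ of Theorem~\ref{thm:main} goes back to a question of Hałuszczak from 1998.
Earlier results concerned planar simple graphs.
Cho, Choi, Kim, Park, Shan, and Zhu~\cite{CCKPSZ} found $(3,2)$- and $(4,1)$-decompositions of these graphs, and Xu and Zhu~\cite{XZ} found $(2,1)$-decompositions of the triangle-free ones.

The only earlier proof of Theorem~\ref{thm:main} known to us is that of~\cite{LBGP}, and we take our framework from it.
The red-count, the potential function, the sets of least possible potential, and the reductions all appear there for the type $(k,k-1)$.
Potentials with vertex capacities were used before to decompose sparse graphs, for instance by Kim, Kostochka, West, Wu, and Zhu~\cite{KKWWZ}.
The fact that overlapping tight sets have a tight intersection is standard; see, for example,~\cite{LS}.

The difficulty is to show that some reduction is always available.
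In~\cite{LBGP} this is done for a wider class of \emph{unobstructed} objects, by a second induction.
That induction bounds from below the total \emph{rank} of an independent set of reductions.
It needs a lemma that transfers reductions from subobjects, three special cases, and a count over a four-part partition of the vertices.
The remaining types $(d,h)$ are then derived from the type $(k,k-1)$ with Hall's theorem.

Our contribution is the direct proof of Lemma~\ref{lem:edge}, which replaces all of this.
We need no obstructions, no ranks, and no second induction.
By requiring the potential to stay at least $k-h$, we also avoid passing from one type to another.

\section{Decomposition of type $(d,h)$}\label{sec:main}

Throughout this section we fix integers $k\ge1$, $d\ge k$, and $h\ge0$ with $d+h=2k-1$, and we put $s=k-h$.
Thus
\[
  1\le s\le k \qquad\text{and}\qquad d+1=k+s.
\]
The plan is to delete vertices of degree at most $d$ and, when there are none, to color one edge red and delete it.
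A function $r$ records red edges that have already been charged to each vertex.

Let $G=(V,E)$ be a graph and let $r\colon V\to\{0,1,2,\dots\}$ be a function, called the \emph{red-count}.
For $U\subseteq V$, let $e(U)$ be the number of edges with both ends in $U$, and let $r(U)=\sum_{u\in U}r(u)$.
The \emph{potential} of $U$ is
\[
  f(U)=k|U|-e(U)-r(U).
\]
For disjoint sets $X$ and $Y$ with $e(X,Y)$ edges between them, we have
\begin{equation}\label{eq:union}
  f(X\cup Y)=f(X)+f(Y)-e(X,Y).
\end{equation}
We call $(G,r)$ an \emph{admissible object} if $G$ is $k$-arboric and $f(U)\ge s$ for every non-empty $U\subseteq V$.
A set $T\subseteq V$ is \emph{tight} if $f(T)=s$.
As $f(\emptyset)=0$, tight sets are non-empty.

\begin{observation}\label{obs:basic}
In an admissible object:
\begin{enumerate}
  \item[\textup{(a)}] every vertex $v$ has $r(v)\le h$;
  \item[\textup{(b)}] every tight set $T$ has $r(T)\ge h$;
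  \item[\textup{(c)}] if two tight sets $X$ and $Y$ have a common vertex, then $X\cap Y$ is tight.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), we have $k-r(v)=f(\{v\})\ge s$.
For (b), arboricity gives $r(T)=k|T|-e(T)-s\ge k-s$.
For (c), the inequality $e(X\cap Y)+e(X\cup Y)\ge e(X)+e(Y)$ gives $f(X\cap Y)+f(X\cup Y)\le 2s$, and both terms on the left are at least $s$.
\end{proof}

A vertex $v$ is \emph{low} if $\deg_G(v)+r(v)\le 2k-1$, and \emph{high} otherwise.
An edge is \emph{reducible} if its ends can be named $v$ and $w$ so that $v$ is low and one of the following holds:
\begin{itemize}
  \item $w$ is low, or
  \item every tight set that contains $w$ also contains $v$.
\end{itemize}

The next lemma is the heart of the proof.
The idea is that a low vertex falls short of degree $2k$ by at most $h$, but it uses up at least $s$ units of the potential of its neighborhood.
Tight sets carry at least $h$ units of red-count for their $s$ units of potential, which is exactly enough to cover the shortfall.

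\begin{lemma}\label{lem:edge}
Every non-empty admissible object with minimum degree at least $d+1$ has a reducible edge.
\end{lemma}
\begin{proof}
Let $L$ and $H$ be the sets of low and high vertices, and suppose that no edge is reducible.
This means that
\begin{equation}\label{eq:stuck}
  \text{for every edge $vw$ with $v\in L$, we have $w\in H$, and some tight set contains $w$ but not $v$.}
\end{equation}
Among the subsets $A\subseteq H$ satisfying
\begin{equation}\label{eq:rich}
  h\cdot f(A)\le s\cdot r(A),
\end{equation}
choose one that is maximal under inclusion.
The choice is possible because the empty set satisfies~\eqref{eq:rich}.

\medskip\noindent
\textit{Case 1: no low vertex has a neighbor in $H\setminus A$.}
By~\eqref{eq:stuck}, every edge at a low vertex has its other end in $A$, so $e(A,L)\ge(d+1)|L|=(k+s)|L|$.
As $f(L)\le k|L|$, identity~\eqref{eq:union} gives
\[
  0\le f(A\cup L)\le f(A)-s|L|.
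\]
Together with~\eqref{eq:rich}, this yields $r(V)\ge r(A)\ge h|L|$.
Therefore
\[
  2k|V|-2f(V)=\sum_{v\in V}\bigl(\deg_G(v)+r(v)\bigr)+r(V)\ge 2k|H|+(d+1)|L|+h|L|=2k|V|,
\]
which contradicts $f(V)\ge s\ge1$.

\medskip\noindent
\textit{Case 2: some low vertex has a neighbor in $H\setminus A$.}
By~\eqref{eq:stuck}, some tight set meets $H\setminus A$.
Let $T$ be a smallest such set, and let $Z=T\cap(H\setminus A)$.
We show that $A\cup Z$ satisfies~\eqref{eq:rich}, contrary to the maximality of $A$.

No edge joins a vertex $v\in T\cap L$ to a vertex $w\in Z$.
Otherwise, \eqref{eq:stuck} gives a tight set $T'$ that contains $w$ but not $v$.
By Observation~\ref{obs:basic}(c), the set $T\cap T'$ is then a smaller tight set that meets $H\setminus A$.

Since $T\setminus Z\subseteq A\cup L$, it follows that $e(Z,T\setminus Z)\le e(Z,A)$.
Applying~\eqref{eq:union} twice, we get
\[
  f(A\cup Z)-f(A)=f(Z)-e(Z,A)\le f(Z)-e(Z,T\setminus Z)=f(T)-f(T\setminus Z)=s-f(T\setminus Z).
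\]
If $Z\ne T$, then $f(T\setminus Z)\ge s$, so adding $Z$ to $A$ does not increase the left side of~\eqref{eq:rich}, and it does not decrease the right side.
If $Z=T$, then the left side increases by at most $hs$, while the right side increases by $s\cdot r(T)\ge hs$, by Observation~\ref{obs:basic}(b).
In both situations $A\cup Z$ satisfies~\eqref{eq:rich}.
\end{proof}

For the induction we use one immediate consequence of the definition of degeneracy:
if $v$ has degree at most $d$ in a graph $F$, and $F-v$ is $d$-degenerate, then so is $F$.
We write $\deg_R(v)$ for the number of edges of $R$ incident to $v$.

\begin{lemma}\label{lem:main}
For every admissible object $(G,r)$, there is a set $R$ of edges such that $G-R$ is $d$-degenerate and every vertex $u$ satisfies
\begin{equation}\label{eq:goal}
  \deg_R(u)+r(u)\le h.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $|V|+|E|$, the empty graph being trivial.
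If some vertex $v$ has degree at most $d$, take the set $R$ that induction gives for $G-v$ with the restriction of $r$.
Then $G-R$ is $d$-degenerate, and~\eqref{eq:goal} holds at $v$ by Observation~\ref{obs:basic}(a).

Otherwise, Lemma~\ref{lem:edge} gives a reducible edge $a$, with ends $v$ and $w$ named as in the definition.
Let $G'=G-a$.
Let $r'=r$ if $w$ is low, and obtain $r'$ from $r$ by adding $1$ at $w$ if $w$ is high.
The potential of a set $U$ decreases only if $w$ is high, $w\in U$, and $v\notin U$, and then it decreases by $1$.
Such a set is not tight, as $a$ is reducible.
Hence $(G',r')$ is admissible, and induction gives a set $R'$ for it.

The graph $G-(R'\cup\{a\})=G'-R'$ is $d$-degenerate.
Let $R\subseteq R'\cup\{a\}$ be minimal under inclusion such that $G-R$ is $d$-degenerate.
We check~\eqref{eq:goal}, where low and high refer to $(G,r)$.

If $u$ is high, then $u\ne v$, and the definition of $r'$ gives $\deg_R(u)+r(u)\le\deg_{R'}(u)+r'(u)\le h$.

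Now let $u$ be low.
By Observation~\ref{obs:basic}(a), we may assume that some edge of $R$ is incident to $u$.
Then $u$ has degree at least $d$ in $G-R$.
Indeed, otherwise putting that edge back would leave $u$ with degree at most $d$ and keep the graph $d$-degenerate, against the minimality of $R$.
Thus
\[
  \deg_R(u)+r(u)\le\deg_G(u)-d+r(u)\le 2k-1-d=h.\qedhere
\]
\end{proof}

It remains to collect the pieces.

\begin{restated}
Let $k\ge1$ and $d,h\ge0$ be integers.
Every $k$-arboric graph has a $(d,h)$-decomposition if and only if $d\ge k$ and $d+h\ge 2k-1$.
\end{restated}
\begin{proof}
Examples~\ref{exm:d} and~\ref{exm:dh} give necessity.
For sufficiency, replace $d$ by $d'=\min(d,2k-1)\ge k$ and $h$ by $2k-1-d'$.
Neither parameter grows, so we may assume that $d+h=2k-1$.
Given a $k$-arboric graph $G$, let $r$ be identically zero.
Every non-empty set $U$ has $f(U)=k|U|-e(U)\ge k\ge s$, so $(G,r)$ is admissible.
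The set $R$ from Lemma~\ref{lem:main} gives a $(d,h)$-decomposition of $G$.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

The proof of Lemma~\ref{lem:main} can be carried out in polynomial time.
The recursion has at most $|V|+|E|$ steps.
In each step, a minimal set $R$ is found by trying to put back the red edges one at a time and testing degeneracy.

To decide whether an edge $vw$ with $v$ low and $w$ high is reducible, we check whether $f(U)>s$ for all sets $U$ with $w\in U$ and $v\notin U$.
As in~\cite{LBGP}, this is a network flow problem.
With $c(u)=2k-2r(u)-\deg_G(u)$, we have
\[
  2f(U)=e(U,V\setminus U)+\sum_{u\in U}c(u).
\]
Give every edge of $G$ capacity $1$.
For each vertex $u$, add an edge $uv$ of capacity $c(u)$ if $c(u)>0$, or an edge $uw$ of capacity $-c(u)$ if $c(u)<0$, ignoring loops.
The cut defined by $U$ then has capacity $2f(U)+\sum_{u\in V}\max(0,-c(u))$, so one minimum cut separating $w$ from $v$ decides the question.
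We make no attempt to match the cubic running time obtained in~\cite{LBGP}.

\section*{Use of AI}
The new argument and the text of this paper were produced by an AI system.

\begin{thebibliography}{9}

\bibitem{CCKPSZ}
E.-K. Cho, I. Choi, R. Kim, B. Park, T. Shan, and X. Zhu.
Decomposing planar graphs into graphs with degree restrictions.
\textit{Journal of Graph Theory}, 101(2):165--181, 2022.

\bibitem{KKWWZ}
S.-J. Kim, A.~V. Kostochka, D.~B. West, H. Wu, and X. Zhu.
Decomposition of sparse graphs into forests and a graph with bounded degree.
\textit{Journal of Graph Theory}, 74(4):369--391, 2013.

\bibitem{LBGP}
M. Lasoń, B. Bosek, G. Gutowski, and J. Przybyło.
Arboricity nearly bounds degeneracy.
arXiv:2608.15701, 2026.

\bibitem{LS}
A. Lee and I. Streinu.
Pebble game algorithms and sparse graphs.
\textit{Discrete Mathematics}, 308(8):1425--1437, 2008.

\bibitem{XZ}
R. Xu and X. Zhu.
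Decomposition of triangle-free planar graphs, 2025.
Result as reported in~\cite{LBGP}.

\end{thebibliography}

\end{document}
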